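\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title{An instability theorem for $p$-adic surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
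\newcommand{\w}{\omega}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove that every representation of a closed orientable hyperbolic surface group into $\SL_3$ over a $p$-adic field is a limit of non-injective representations. We also show that a discrete hyperbolic subgroup of $\SL_3(\Qp)$ is virtually free or acts minimally on the flag manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

Stability theorems derive geometric properties of a linear group from the fact that small deformations create no new relations. The model is Sullivan's theorem \cite{Sul}: a finitely generated, torsion-free, non-elementary and non-rigid Kleinian group whose small deformations are all injective is convex cocompact. In higher rank, the Anosov representations of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW} form open sets of quasiisometric embeddings. For surface groups in $\SL_3(\mathbb R)$ these include the Hitchin component \cite{CG} and Barbot's representations \cite{Bar}.

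Bochi, Potrie and Sambarino \cite{BPS,Pot} asked about the converse. Call a quasiisometric embedding \emph{robust} if all nearby representations are quasiisometric embeddings. Is every robust quasiisometric embedding of a hyperbolic group Anosov? Counterexamples in large dimension are given in \cite{Tso1}. For free and virtually free groups, including the case of dimension three, see Carvajales--Lessa--Potrie \cite{CLP} and Tsouvalas \cite{Tso2}.

The question makes sense over every local field. Over a non-archimedean one the flag manifolds are totally disconnected, so a closed surface group has no Anosov representations, and the question takes the following form.

\begin{ques}\label{ques:main}
Let $k$ be a non-archimedean local field. Does the fundamental group of a closed orientable surface of genus at least two admit a robust quasiisometric embedding into $\SL_d(k)$?
\end{ques}

For $d=2$ the answer is no, because torsion-free discrete subgroups of $\SL_2(k)$ are free (Ihara's theorem, see \cite{Trees}). This argument stops at $d=3$. The building is then two-dimensional, and ping-pong produces discrete subgroups of cohomological dimension two which are not lattices.

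\begin{thm}[Douba--Kubrak--Tsouvalas, \cite{DKT}]\label{thm:DKT}
Every lattice in $\SL_3(k)$ contains an undistorted subgroup isomorphic to $\Z^2*\Z$.
\end{thm}

Over valued fields which are not required to be locally compact, there are also positive results for surfaces. Parreau \cite{Par} constructed undistorted actions of punctured surface groups on buildings of type $\tilde A_2$. Tsouvalas \cite{Tso3} embedded hyperbolic doubles of free groups along cyclic subgroups quasiisometrically in $\SL_5(k')\times\SL_5(k')$, for a discretely valued field $k'$. See \cite{FLSS} for the related problem in products of trees.

\medskip
We answer Question \ref{ques:main} for $d=3$ and all $k$ of characteristic zero. Even injectivity cannot be robust.

\begin{thm}[Instability theorem]\label{thm:main}
Let $k$ be a finite extension of $\Qp$, and let $S$ be a closed orientable surface of genus at least two. Then the non-injective representations are dense in $\Hom(\pi_1(S),\SL_3(k))$. In particular, $\pi_1(S)$ has no robust quasiisometric embedding into $\SL_3(k)$.
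\end{thm}

Behind this theorem is a dichotomy for individual discrete subgroups (Theorem \ref{thm:dichotomy}). Over $\Qp$ it says that a group with a proper limit set must be a free product of the same kind as the one in Theorem \ref{thm:DKT}.

\begin{thm}\label{thm:structure}
Let $\Gamma$ be a finitely generated discrete subgroup of $\SL_3(\Qp)$ which does not act minimally on the manifold of complete flags in $\Qp^3$.
\begin{enumerate}
\item If $\Gamma$ does not contain $\Z^2$, then $\Gamma$ is virtually free.
\item If $\Gamma$ is finitely presented, torsion-free and Zariski dense, then $\Gamma=F*\Gamma_1*\dots*\Gamma_m$, where $F$ is free and each $\Gamma_i$ has a subgroup of index at most three which is conjugate into $\GL_2(\Qp)$.
\end{enumerate}
\end{thm}

The closest earlier result is archimedean. Dey and Hurtado \cite{DH} gave criteria for a discrete subgroup of $\SL_3(\mathbb R)$ to act minimally on flags, and showed that a subgroup $\Z^2*\Z$ of $\SL_3(\Z)$ would have to do so. As in their work, we get minimality by finding whole projective lines and pencils in the limit set.

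Our proof runs as follows. If a torsion-free $\Gamma$ is not free, the quotient of the building contains a finite two-dimensional complex without free edges. A local straightness condition shows that this complex is covered by closed flat strips. Since $k$ is locally compact, each closed strip puts a rank two projection in the closure of $k^\times\Gamma$, and the projections of neighboring strips can be undone inside this closure. Composing them, we obtain an unbounded \emph{group} of projectivities of a line. It contains $\PSL_2(k)$ unless the complex comes from a subgroup of $\GL_2(k)$. The same then holds to first order in the parameters of a deformation, and Hensel's lemma produces a relation.

Projectivities between walls, acting on transverse trees, are central in the work of Bader, Caprace and L\'ecureux \cite{BCL} on lattices. The use of singular matrices in the closure of $k^\times\Gamma$ is standard in the theory of proximal maps, see \cite{AMS}. Our last step (Proposition \ref{prop:relation}) is a $p$-adic analogue of Glutsyuk's theorem \cite{Glu} on non-discrete subgroups of Lie groups.

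\subsection*{Organization of this paper}
Section \ref{sec:background} collects facts about the building, its walls and strips, and analytic functions. In section \ref{sec:proj} we construct the groups of projectivities and find unipotent elements in them (Proposition \ref{prop:core}). Section \ref{sec:structure} contains the proof of Theorem \ref{thm:structure}. Deformations are treated in section \ref{sec:deform}, and Theorem \ref{thm:main} is proved in section \ref{sec:main}.

\subsection*{Notations}
\begin{itemize}
\item $k$ = a finite extension of $\Qp$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\kappa$
\item $V=k^3$, and $X$ = the building of $\SL_3(k)$ (see section \ref{sec:building})
\item $\w=(P,L)$ = a splitting of $V$, with projection $\Pi_\w$ and tree $T_\w$ (see section \ref{sec:walls})
\item $\TT_r$ = the algebra of power series converging on a polydisc (see section \ref{sec:analytic})
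\item $\PP(\w)$, $G(\w)$ = the monoid of projectivities and its group of units (see section \ref{sec:monoid})
\end{itemize}
Groups such as $\SL_3(k)$ are regarded as algebraic groups over $\Qp$ by restriction of scalars. ``Zariski dense'' always refers to this structure.

\section{Geometric background}\label{sec:background}

We refer to \cite[Section 6.9 and Chapter 11]{AB} for buildings, and to \cite{Lie} for $p$-adic manifolds and Lie groups.

\subsection{The building}\label{sec:building}

The vertices of $X$ are the homothety classes $[\Lambda]$ of $\OO$-lattices in $V$. An inclusion $\Lambda\supset\Lambda'$ with $\Lambda/\Lambda'\cong\kappa$ defines an edge, which we orient and write as $[\Lambda]\to[\Lambda']$. The triangles are the chains $\Lambda\supsetneq\Lambda'\supsetneq\Lambda''\supsetneq\varpi\Lambda$. The boundary of each triangle is an oriented cycle.

With equilateral triangles, $X$ is a $\mathrm{CAT}(0)$ space. The link of a vertex is the incidence graph of the projective plane over $\kappa$, which has girth six. The group $\SL_3(k)$ acts properly and preserves the three types of vertices. Hence a torsion-free discrete subgroup acts freely.

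\subsection{Splittings, walls and strips}\label{sec:walls}

A \emph{splitting} $\w=(P,L)$ is a decomposition $V=P\oplus L$ with $\dim P=1$. Let $\Pi_\w$ be the projection onto $L$ with kernel $P$, and let $T_\w$ be the Bruhat--Tits tree of $\PGL(L)$.

A \emph{corner} is a triple of vertices $(y_0,y_1,y_2)$ which spans a triangle $\Delta$ and satisfies $y_0\to y_2$. We also write it as the pair $(e,\Delta)$, where $e=y_0y_2$. Every edge of every triangle gives a corner in this way.

An edge $e$ is \emph{adapted} to $\w$ if it has the form
\[
[\OO v\oplus M]\to[\varpi\OO v\oplus M],
\]
where $v$ spans $P$ and $M$ is a lattice in $L$. The triangles $\Delta$ containing $e$ are then those with third vertex $[\varpi\OO v\oplus M']$, for $M\supsetneq M'\supsetneq\varpi M$. Let $\pi_\w(e,\Delta)$ be the oriented edge of $T_\w$ from $[M]$ to $[M']$. Thus $\pi_\w(e,\cdot)$ is a bijection from the triangles at $e$ to the oriented edges leaving $[M]$.

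\begin{lem}[Change of splitting]\label{lem:change}
Suppose that $e$ is adapted to both $\w=(P,L)$ and $\w'=(P',L')$. Then $\Pi_{\w'}$ restricts to an isomorphism $L\to L'$, which sends $\pi_\w(e,\Delta)$ to $\pi_{\w'}(e,\Delta)$ for every triangle $\Delta$ containing $e$.
\end{lem}

\begin{proof}
Write $e$ as $[\Lambda]\to[\Lambda']$, and put $M=\Lambda\cap L$, $N=\Lambda\cap L'$. The inclusions identify both $M/\varpi M$ and $N/\varpi N$ with $\Lambda'/\varpi\Lambda$. We have $\Pi_{\w'}M\subset N$ and $(1-\Pi_{\w'})\Lambda'\subset\varpi\Lambda$. So $\Pi_{\w'}:M\to N$ induces the identity on $\Lambda'/\varpi\Lambda$, and it is an isomorphism by Nakayama's lemma. The triangles at $e$ correspond to the lines in $\Lambda'/\varpi\Lambda$, which gives the last assertion.
\end{proof}

A \emph{wall} is a biinfinite oriented edge path $(x_n)$ such that, for all $n$, the vertices $x_{n-1}$ and $x_{n+1}$ are not adjacent in the link of $x_n$. They are then a non-incident point and line of the link, so the angle at $x_n$ is $\pi$. A wall is therefore a geodesic, and it lies in an apartment \cite[Theorem 11.53]{AB}. Consequently there is a splitting $(P,L)$ with
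\[
x_n=[\Lambda_n],\qquad \Lambda_n=\varpi^n\OO v\oplus M,\qquad v\in P,\quad M\subset L.
\]
The wall determines the splitting: $L$ is spanned by $\bigcap_{n\ge0}\Lambda_n$, and $P$ by $\bigcap_{n\ge0}\varpi^n\Lambda_{-n}$.

\begin{defn}[Strips]
A \emph{strip} is a sequence of vertices $(y_n)_{n\in\Z}$ such that, for all $n$, the triple $c_n=(y_n,y_{n+1},y_{n+2})$ is a corner and $y_{n+3}\ne y_n$. Its \emph{sides} are the paths $(y_{2n})$ and $(y_{2n+1})$.
\end{defn}

A finite piece of a strip ending in $(y_0,y_1,y_2)$ can be continued by any other triangle at $y_1y_2$. The same is true in the backward direction.

\begin{lem}\label{lem:strip}
The two sides of a strip are walls with the same splitting $\w$. The oriented edge $\pi_\w(c_{n+1})$ is the reverse of $\pi_\w(c_n)$.
\end{lem}

\begin{proof}
The vertices $y_{n-2},y_{n-1},y_{n+1},y_{n+2}$ form a path without backtracking in the link of $y_n$. The link has girth six, so the ends of this path are not adjacent. Hence the sides are walls.

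Write $y_{2n}=[\varpi^n\OO v\oplus M]$. Then $y_{2n+1}=[\varpi^{n+1}\OO v\oplus M_n]$ with $M/M_n\cong\kappa$. Since $y_{2n+1}\to y_{2n+3}$, comparing covolumes gives $M_{n+1}\subset M_n$. So all $M_n$ are equal, and both assertions follow.
\end{proof}

\subsection{Analytic functions}\label{sec:analytic}

Let $t=(t_1,\dots,t_d)$. For $r\in\Z$, let $\TT_r$ be the Banach algebra of power series $\sum a_\nu t^\nu$ over $k$ with $|a_\nu||\varpi|^{r|\nu|}\to0$, with the norm $\|\cdot\|_r=\max_\nu|a_\nu||\varpi|^{r|\nu|}$. An \emph{analytic germ} is a series which lies in $\TT_r$ for all large $r$. We use three standard facts.
\begin{itemize}
\item[(A1)] For an analytic germ $f$, we have $\|f-f(0)\|_r\to0$ as $r\to\infty$.
\item[(A2)] Bounded subsets of $\TT_r$ are relatively compact in $\TT_{r+1}$. This holds because $k$ is locally compact.
\item[(A3)] (Hensel's lemma.) Suppose that $F_n\to F$ in $\TT_r^d$, that $F(0)=0$, and that $dF(0)$ is invertible. Then for large $n$ there are points $t^{(n)}\to0$ with $F_n(t^{(n)})=0$ and $dF_n(t^{(n)})$ invertible.
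\end{itemize}

\begin{lem}\label{lem:compact}
Let $z_1,\dots,z_m$ be analytic germs with values in $\End(V)$, and suppose that all $z_i(0)$ map a lattice $\Lambda$ into itself. Then, for all large $r$, the semigroup generated by the $z_i$ is relatively compact in $\End(V)\otimes\TT_r$, and $z_1^{n!}$ converges there to an idempotent.
\end{lem}

\begin{proof}
Use a basis of $\Lambda$. By (A1), for large $r$ the $z_i$ have norm at most one in $\End(V)\otimes\TT_{r-1}$, and so do all their products. Relative compactness follows from (A2). It implies that the semigroup has finite image modulo the elements of norm at most $|\varpi|^j$, for each $j$. In a finite semigroup, the sequence $z^{n!}$ is eventually a constant idempotent.
\end{proof}

\subsection{Singular elements}

An element $g\in\SL_3(k)$ is \emph{singular} if its eigenvalues satisfy $|\lambda_1|=|\lambda_2|>|\lambda_3|$. Then $\lambda_3\in k$, and $g$ preserves a unique splitting $\w(g)=(P,L)$ in which $P$ is the $\lambda_3$-eigenline. The eigenvalues of $\lambda_3g^2$ have absolute value one on $L$ and less than one on $P$. Lemma \ref{lem:compact}, applied to a constant germ, gives
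\begin{equation}\label{eq:proj}
(\lambda_3g^2)^{n!}\longrightarrow\Pi_{\w(g)}.
\end{equation}
A \emph{$\Gamma$-splitting} is the splitting of a singular element of $\Gamma$.

\begin{lem}\label{lem:parabolic}
Let $\Gamma<\SL_3(k)$ be discrete and torsion-free, and suppose that $\Gamma$ preserves a line $P\subset V$. Let $\nu:\Gamma\to\Z$ be the valuation of the eigenvalue on $P$. If $g\in\Gamma-\{1\}$ fixes a vertex of the tree of $\PGL(V/P)$, then $\nu(g)\neq0$, and every $\gamma\in\Gamma$ commutes with a positive power of $g$.
\end{lem}

\begin{proof}
An element of $\ker\nu$ which fixes a vertex has all its eigenvalues of absolute value one. It generates a relatively compact group, so it is trivial. Let $g$ fix the vertex $o$. The tree is locally finite, so some $g^N$ with $N>0$ also fixes $\gamma^{-1}o$. Then $\gamma g^N\gamma^{-1}g^{-N}$ fixes $o$ and lies in $\ker\nu$.
\end{proof}

\begin{cor}\label{cor:distinct}
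Let $\Gamma<\SL_3(k)$ be discrete and torsion-free. If $(P,L)$ and $(P',L')$ are distinct $\Gamma$-splittings, then $P\ne P'$ and $L\ne L'$.
\end{cor}

\begin{proof}
Let the splittings be $\w(g)$ and $\w(g')$, and suppose that $P=P'$. The element $g^2$ fixes a vertex of the tree of $\PGL(V/P)$. By Lemma \ref{lem:parabolic} applied to $\langle g,g'\rangle$, the element $g'$ commutes with a power of $g$. By \eqref{eq:proj} the two projections commute. They have the same kernel, so they are equal. If $L=L'$, apply the same argument to the transposed matrices.
\end{proof}

For singular $g$ with $\w(g)=(P,L)$, put $\tau(g)=\tr(g|_L)^2/\det(g|_L)$. We will use the following condition on a subgroup $\Gamma<\SL_3(k)$. It is automatic when $k=\Qp$.
\begin{equation}\label{eq:F}\tag{F}
k=\Qp(\tau(g))\quad\text{for every singular } g\in\Gamma.
\end{equation}

\section{Projectivities}\label{sec:proj}

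Throughout this section, $\Gamma$ is a torsion-free discrete subgroup of $\SL_3(k)$. Our aim is Proposition \ref{prop:core}, on which both theorems rest.

\subsection{The monoid of projectivities}\label{sec:monoid}

Let $\ZZ$ be the closure of $k^\times\Gamma$ in $\End(V)$. It is a semigroup. By \eqref{eq:proj} it contains $\Pi_\w$ for every $\Gamma$-splitting $\w$.

\begin{defn}[Projectivities]
Let $\w=(P,L)$ and $\w'=(P',L')$ be $\Gamma$-splittings. A \emph{projectivity} $\w\to\w'$ is the class modulo scalars of an isomorphism $z|_L:L\to L'$, where $z\in\ZZ$ and $z=\Pi_{\w'}z\Pi_\w$. It is \emph{reversible} if its inverse is a projectivity $\w'\to\w$.
\end{defn}

Projectivities can be composed, and they induce isomorphisms $T_\w\to T_{\w'}$. The projectivities $\w\to\w$ form a closed submonoid $\PP(\w)$ of $\PGL(L)$. The invertible maps of the form $\Pi_\w\gamma|_L$, $\gamma\in\Gamma$, are dense in it. The reversible elements of $\PP(\w)$ form a closed subgroup $G(\w)$. A reversible projectivity $\w\to\w'$ conjugates $G(\w)$ to $G(\w')$.

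\begin{lem}\label{lem:reversible}
The following are reversible projectivities.
\begin{enumerate}
\item The map $\gamma|_L:\w\to\gamma\w$, for $\gamma\in\Gamma$.
\item Any element of $\PP(\w)$ which fixes a vertex of $T_\w$.
\item The map $\Pi_{\w'}|_L:\w\to\w'$, if some edge of $X$ is adapted to both $\w$ and $\w'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 is clear. Vertex stabilizers in $\PGL(L)$ are compact, and a closed subsemigroup of a compact group is a group. This gives part 2. In part 3, Lemma \ref{lem:change} shows that $\Pi_\w\Pi_{\w'}|_L$ is invertible and fixes a vertex of $T_\w$. It is reversible by part 2, and hence so is $\Pi_{\w'}|_L$.
\end{proof}

\begin{lem}\label{lem:nondiscrete}
If some edge is adapted to two distinct $\Gamma$-splittings $\w$ and $\w'$, then $G(\w)$ is not discrete.
\end{lem}

\begin{proof}
Write $\w=(P,L)$, $\w'=(P',L')=\w(g')$, $\Pi=\Pi_\w$ and $\Pi'=\Pi_{\w'}$. The class of $g'|_{L'}$ generates a relatively compact subgroup of $G(\w')$, and $G(\w')$ is conjugate to $G(\w)$. So we may assume that this class has finite order. After passing to a power, $g'$ is then a multiple of $\Pi'+b(1-\Pi')$, with $0<|b|<1$.

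By Corollary \ref{cor:distinct}, the map $N=\Pi(1-\Pi')|_L$ has rank one. The map $\Pi g'^n|_L$ is a multiple of $1-(1-b^n)N$. These maps are pairwise distinct modulo scalars, and they converge to $\Pi\Pi'|_L$, which fixes a vertex of $T_\w$. For large $n$ they fix the same vertex, so they lie in $G(\w)$.
\end{proof}

\subsection{Cores and periodic strips}

\begin{defn}[Cores]
A \emph{core} is a nonempty $\Gamma$-invariant set $Y$ of triangles of $X$, finite modulo $\Gamma$, such that every edge of a triangle of $Y$ lies in at least two triangles of $Y$. Its \emph{components} are the classes of the equivalence relation generated by sharing an edge.
\end{defn}

Fix a core $Y$. A strip $(y_n)$ is \emph{periodic} if its triangles belong to $Y$ and $gy_n=y_{n+2m}$ for some $g\in\Gamma$, some $m>0$ and all $n$. Such an element $g$ preserves the splitting $\w$ of the strip, and it sends $[\OO v\oplus M]$ to $[\varpi^m\OO v\oplus M]$. Hence $g$ is singular and $\w=\w(g)$ is a $\Gamma$-splitting.

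\begin{lem}[Closing lemma]\label{lem:closing}
Every finite piece of a strip with triangles in $Y$ extends to a periodic strip.
\end{lem}

\begin{proof}
Form a directed graph whose vertices are the corners in $Y$, with an arrow from $(y_0,y_1,y_2)$ to $(y_1,y_2,y_3)$ whenever $y_3\ne y_0$. Give this arrow the weight $1/(j-1)$, where $j\ge2$ is the number of triangles of $Y$ at $y_1y_2$. At each corner, the incoming weights and the outgoing weights both add up to one.

Since $\Gamma$ acts freely, the same is true in the finite quotient graph. There, a set of vertices which no arrow leaves is also entered by no arrow. Hence every directed path extends to a closed directed path. Lift the biinfinite repetition of such a closed path.
\end{proof}

The next lemma is where two-dimensionality enters: we move transversally from strip to strip.

\begin{lem}\label{lem:hyperbolic}
Let $e$ be an edge on a side of a periodic strip with splitting $\w$, and let $\Delta\in Y$ contain $e$. Then some geodesic ray in $T_\w$ begins with $\pi_\w(e,\Delta)$ and ends at a fixed point of a hyperbolic element of $G(\w)$.
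\end{lem}

\begin{proof}
For each corner $c$ in $Y$ choose a periodic strip with $c_0=c$, and let $\w(c)$ be its splitting. If $c_1=(e',\Delta_1)$ is the next corner of this strip, choose a triangle $\Delta'\ne\Delta_1$ of $Y$ containing $e'$, and put $\phi(c)=(e',\Delta')$. Make these choices $\Gamma$-equivariantly.

Let $c^i=\phi^i(e,\Delta)$ and $\w^i=\w(c^i)$ for $i\ge0$, and let $\w^{-1}=\w$. The edge of $c^i$ is adapted to $\w^i$ and $\w^{i-1}$. So $\Pi_{\w^{i-1}}$ defines a reversible projectivity $f_i:\w^i\to\w^{i-1}$. Put
\[
F_i=f_0f_1\cdots f_i:\w^i\to\w,\qquad a_i=F_i\,\pi_{\w^i}(c^i).
\]
Lemma \ref{lem:change} gives $a_{i+1}=F_i\,\pi_{\w^i}(c^{i+1})$. By Lemma \ref{lem:strip} and the choice of $\Delta'$, the edge $a_{i+1}$ starts where $a_i$ ends, and it is not the reverse of $a_i$. Thus $(a_i)$ is a geodesic ray, and $a_0=\pi_\w(e,\Delta)$.

There are finitely many corners modulo $\Gamma$. So there are $j\ge0$, $m>0$ and $\gamma\in\Gamma$ with $c^{i+m}=\gamma c^i$ for all $i\ge j$. Let $s=F_{j+m}\gamma F_j^{-1}\in G(\w)$. By equivariance, $sF_i=F_{i+m}\gamma$ for $i\ge j$, so $sa_i=a_{i+m}$. Hence $s$ is hyperbolic and fixes the end of the ray.
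\end{proof}

\subsection{Unipotent projectivities}

A \emph{root subgroup} of $\PGL_2(k)$ is a conjugate of the group of all matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $x\in k$.

\begin{lem}\label{lem:root}
Assume \eqref{eq:F}. Let $\w$ be a $\Gamma$-splitting such that $G(\w)$ is not discrete and contains a hyperbolic element $s$. Then $G(\w)$ preserves the axis of $s$ or contains a root subgroup.
\end{lem}

\begin{proof}
Choose a basis of $L$ in which $s$ is diagonal. The closed subgroup $G(\w)$ is a Lie group over $\Qp$, with Lie algebra $0\ne\fg\subset\fsl_2(k)$. The three eigenvalues of $\Ad(s)$ have different absolute values, so their minimal polynomials over $\Qp$ are coprime. Therefore $\fg$ is the sum of its intersections with the three eigenspaces. If $\fg$ consists of diagonal matrices, then $G(\w)$ normalizes the diagonal subalgebra and preserves the axis of $s$.

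Otherwise we may assume that $W=\{x\in k:\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)\in\fg\}$ is nonzero. The group $G(\w)$ contains $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ for small $x\in W$ and, after conjugating by powers of $s$, for all $x\in W$. If $k=\Qp$ we are done. In general, it remains to show that the subfield $k_1=\{y\in k:yW\subset W\}$ is all of $k$.

Represent $h\in G(\w)$ by a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant one over $\bar k$. The upper right entry of $\Ad(h)\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$ is $a^2x$, so $a^2\in k_1$. Applying this to $h^{-1}$ and $h^2$, we get $d^2\in k_1$ and $(a^2+ad-1)^2\in k_1$. Hence $(a^2-1)ad\in k_1$, and symmetrically $(d^2-1)ad\in k_1$. If $a^2=d^2=1$ then $ad=\pm1$. So in all cases $ad\in k_1$, and $(a+d)^2\in k_1$. Now take $h=g|_L$, where $\w=\w(g)$, and use \eqref{eq:F}.
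\end{proof}

\begin{prop}[Dichotomy for cores]\label{prop:core}
Assume \eqref{eq:F}, and let $Y_0$ be a component of a core $Y$. Then at least one of the following holds.
\begin{enumerate}
\item For some $\Gamma$-splitting $\w$, the group $G(\w)$ contains a root subgroup.
\item A subgroup of index at most three in the stabilizer of $Y_0$ preserves a splitting, and $\Gamma$ contains $\Z^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the equivalence relation on the edges of $Y_0$ generated by lying on the sides of a common periodic strip. Call its classes \emph{directions}.

A direction $E$ contains an edge of every triangle of $Y_0$. Indeed, let $e\in E$ be an edge of $\Delta\in Y_0$, and let $\Delta'\in Y_0$ meet $\Delta$ in another edge. By Lemma \ref{lem:closing}, some periodic strip contains the corner $(e,\Delta)$ and has $\Delta'$ as the next or the previous triangle. So $\Delta'$ also has an edge in $E$. It follows that there are at most three directions.

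Let $\Omega(E)$ be the set of splittings of periodic strips with sides in $E$. Call two of them \emph{neighbors} if they come from periodic strips with a common edge on their sides. Any two elements of $\Omega(E)$ are joined by a chain of neighbors. By Lemma \ref{lem:reversible}, the groups $G(\w)$, $\w\in\Omega(E)$, are all conjugate.

\medskip\noindent\textbf{Case 1.} \emph{Some $\Omega(E)$ consists of a single splitting $\w=\w(g)$.}

The stabilizer of $E$ has index at most three in that of $Y_0$, and it preserves $\w$. Run the proof of Lemma \ref{lem:hyperbolic} for an edge of $E$. All the $f_i$ are the identity, so it yields $\gamma\in\Gamma$ which preserves $\w$ and is hyperbolic on $T_\w$. The element $g^2$ fixes a vertex of $T_\w$. By Lemma \ref{lem:parabolic}, $\gamma$ commutes with a power of $g$, and the two generate $\Z^2$. Thus alternative 2 holds.

\medskip\noindent\textbf{Case 2.} \emph{Every $\Omega(E)$ contains two distinct neighbors.}

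Suppose that alternative 1 fails. By Lemmas \ref{lem:nondiscrete}, \ref{lem:hyperbolic} and \ref{lem:root}, for the splitting $\w$ of any periodic strip in $Y_0$, the group $G(\w)$ preserves a line $\ell_\w\subset T_\w$. This line is the axis of all its hyperbolic elements.

Let $e$ be an edge on a side of such a strip. By Lemma \ref{lem:hyperbolic}, each edge $\pi_\w(e,\Delta)$ with $\Delta\in Y$ points towards an end of $\ell_\w$. There are at least two of these edges, and they have the same origin. Hence there are exactly two, and both lie on $\ell_\w$. In particular, every edge of $Y_0$ lies in exactly two triangles of $Y_0$. So every corner in $Y_0$ extends to a unique strip in $Y_0$, and this strip is periodic by Lemma \ref{lem:closing}.

Let $x$ be a vertex of $Y_0$. Its link in $Y_0$ is a union of cycles. Let $(v_i)_{i\in\Z}$ run around one of them. We claim that
\begin{equation}\label{eq:chord}
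v_{i-1}\text{ and }v_{i+4}\text{ are adjacent in the link of $x$ in $X$, for all } i.
\end{equation}
Reversing the cycle if necessary, assume that $v_i\to x\to v_{i+3}$. Then $v_i,v_{i+1},x,v_{i+2},v_{i+3}$ is a piece of a periodic strip. In terms of its splitting $\w$,
\[
v_i=[\OO v\oplus M],\qquad x=[\varpi\OO v\oplus M],\qquad v_{i+3}=[\varpi^2\OO v\oplus M].
\]
The strip corresponds to one of the two edges of $\ell_\w$ at $[M]$. The second triangles at $v_ix$ and at $xv_{i+3}$ both correspond to the other edge, say from $[M]$ to $[M'']$. Therefore $v_{i-1}=[\varpi\OO v\oplus M'']$ and $v_{i+4}=[\varpi^2\OO v\oplus M'']$. These two vertices span a triangle with $x$, which proves \eqref{eq:chord}.

Now $v_i,v_{i+1},v_{i+6},v_{i+5}$ is a closed path of length four in a graph of girth six, and $v_{i+1}\neq v_{i+5}$. So $v_i=v_{i+6}$ for all $i$. In particular, the triangle $xv_{i-1}v_{i+4}$ belongs to $Y_0$. Hence the second triangles along a side of a strip in $Y_0$ all belong to one strip in $Y_0$, which has the same side. It follows that two strips in $Y_0$ with a common edge on their sides have a common side, and so the same splitting. This contradicts the assumption of Case 2.
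\end{proof}

\section{Discrete subgroups}\label{sec:structure}

\subsection{Full splittings}

\begin{defn}
A $\Gamma$-splitting $\w=(P,L)$ is \emph{full} if $\PP(\w)$ contains $\PSL(L)$, the image of $\SL(L)$ in $\PGL(L)$.
\end{defn}

The subgroup $\PSL(L)$ is open, normal and of finite index. So if $\w$ is full, then $\PP(\w)$ is an open subgroup of $\PGL(L)$.

\begin{thm}\label{thm:dichotomy}
Let $\Gamma<\SL_3(k)$ be a finitely generated, torsion-free, Zariski dense discrete subgroup satisfying \eqref{eq:F}. Suppose that $\Gamma$ has no full splitting.
\begin{enumerate}
\item If $\Gamma$ does not contain $\Z^2$, then $\Gamma$ is free.
\item If $\Gamma$ is finitely presented, then $\Gamma=F*\Gamma_1*\dots*\Gamma_m$, where $F$ is free and each $\Gamma_i$ has a subgroup of index at most three preserving a splitting.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that some $G(\w)$ contains a root subgroup $U$. By Zariski density, some $s\in\PP(\w)$ moves the fixed point of $U$. The trace of $su$ is then a non-constant affine function of $u\in U$, so it vanishes for some $u$. This element $su$ has order two, and it conjugates $U$ to a different root subgroup. Two root subgroups generate $\PSL(L)$, so $\w$ is full. Hence, under our hypothesis, every component of every core satisfies alternative 2 of Proposition \ref{prop:core}.

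The quotient $Q=\Gamma\backslash X$ is an aspherical two-complex with fundamental group $\Gamma$. Since $\Gamma$ preserves types, each triangle of $X$ embeds in $Q$, and distinct triangles at an edge have distinct images. Given a finite connected subcomplex of $Q$, repeatedly collapse a triangle through an edge which lies in no other remaining triangle. This ends with a deformation retract $N$. Either $N$ is a graph, or the triangles of $X$ lying over $N$ form a core.

\medskip
In part 1 there are no cores. So all finite connected subcomplexes of $Q$ have free fundamental groups. Exhaust $Q$ by such subcomplexes $Q_0\subset Q_1\subset\cdots$, with $\pi_1(Q_0)\to\Gamma$ surjective. Let $H_n$ be the image of $\pi_1(Q_0)$ in $\pi_1(Q_n)$. The $H_n$ are finitely generated free groups, the maps $H_n\to H_{n+1}$ are surjective, and the direct limit is $\Gamma$. The ranks stabilize, and finitely generated free groups are Hopfian. Hence $\Gamma\cong H_n$ for large $n$.

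\medskip
In part 2, map a finite presentation complex of $\Gamma$ to $Q$, inducing the identity on $\Gamma$. Collapsing a finite subcomplex which contains the image, we get $N$ as above such that $\pi_1(N)\to\Gamma$ has a section. Let $Y_1,\dots,Y_l$ represent the $\Gamma$-orbits of components of the corresponding core, with $l=0$ if $N$ is a graph. Let $N_j$ be the quotient of the union of the triangles of $Y_j$ by the stabilizer of $Y_j$.

The map $\bigsqcup N_j\to N$ is injective away from the vertices and covers all triangles. So $\pi_1(N)$ is the free product of a free group and the groups $\pi_1(N_j)$. By the Kurosh subgroup theorem, the image of the section is a free product of a free group and finitely many subgroups of conjugates of the $\pi_1(N_j)$. Finally, $\pi_1(N_j)$ maps into a conjugate of the stabilizer of $Y_j$.
\end{proof}

\subsection{Minimality}

Let $\Flag(V)$ be the space of pairs $x\subset H$ of a line and a plane in $V$.

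\begin{prop}\label{prop:minimal}
If a torsion-free, Zariski dense discrete subgroup $\Gamma<\SL_3(k)$ has a full splitting $\w=(P,L)$, then it acts minimally on $\Flag(V)$.
\end{prop}

\begin{proof}
For $s\in\SL(L)$, write $z=s\Pi_\w=\lim c_n\gamma_n$ with $c_n\in k^\times$, $\gamma_n\in\Gamma$. For lines $x$ and planes $H$ we have
\[
\gamma_nx\to zx\ \text{ if } x\ne P,\qquad \gamma_nH\to L\ \text{ if } P\not\subset H,\qquad \gamma_n^{-1}H\to z^{-1}(H)\ \text{ if } H\ne L.
\]
By Zariski density, every orbit contains an element satisfying the relevant condition. In the rest of the proof, ``invariant'' means nonempty, closed and $\Gamma$-invariant. Varying $s$, we obtain:
\begin{itemize}
\item[(a)] an invariant set of lines contains all lines in $L$;
\item[(b)] an invariant set of planes contains all planes through $P$;
\item[(c)] an invariant set of flags contains all flags with plane $L$.
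\end{itemize}

Let $C$ be an invariant set of lines. By (a), the planes all of whose lines are in $C$ form an invariant set. By (b), $C$ contains every line.

Now let $C$ be an invariant set of flags. By (c), the planes all of whose flags are in $C$ form an invariant set $C^*$. By (b), the lines $x$ such that every plane through $x$ is in $C^*$ form an invariant set. By the previous paragraph this set contains every line, so $C=\Flag(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Here $k=\Qp$, so \eqref{eq:F} holds. Part 2 follows from Theorem \ref{thm:dichotomy} and Proposition \ref{prop:minimal}.

For part 1, pass to a torsion-free subgroup of finite index with connected Zariski closure $\mathbf H$. We show that this subgroup, still called $\Gamma$, is free. If $\mathbf H=\SL_3$, this follows from the same two results.

Suppose that $\Gamma$ preserves a line or a plane in $V$. After transposing, it preserves a line $P$. If $\Gamma$ acts freely on the tree of $\PGL(V/P)$, then it is free. Otherwise some $g\ne1$ fixes a vertex. By Lemma \ref{lem:parabolic} and the absence of $\Z^2$, every nontrivial element of $\Gamma$ has a nontrivial power in $\langle g\rangle$. So $\nu$ is injective and $\Gamma$ is cyclic.

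Suppose finally that $\Gamma$ is irreducible over $k$ and $\mathbf H\ne\SL_3$. The commutant of $\Gamma$ is $k$ or a cubic field. In the second case $\Gamma$ is abelian, hence cyclic. In the first case $\mathbf H$ is absolutely irreducible, so it is a form of $\mathrm{SO}_3$. Then $\mathbf H(k)$ is compact or isomorphic to $\PGL_2(k)$, and $\Gamma$ is free by Ihara's theorem.
\end{proof}

\section{Deformations}\label{sec:deform}

Let $\Gamma$ be finitely generated. An \emph{analytic family} is a family of representations $\rho_t:\Gamma\to\SL_3(k)$, defined for $t$ near $0\in k^d$, whose matrix entries are analytic germs. We call it \emph{independent} if the $d$ partial derivatives at $0$ define $k$-linearly independent classes in $H^1(\Gamma,\fsl_3(k))$, where $\Gamma$ acts by $\Ad\rho_0$.

\subsection{First order jets}

Let $A=k[t]/(t_1,\dots,t_d)^2=k\oplus\fn$, where $\fn$ is the maximal ideal. We write $j(z)$ for the $1$-jet of an analytic germ $z$. A family defines a homomorphism
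\[
j\rho:\Gamma\to\SL_3(A)=\SL_3(k)\ltimes(\fsl_3(k)\otimes_k\fn).
\]

\begin{lem}\label{lem:jets}
If the family is independent and $\rho_0(\Gamma)$ is Zariski dense, then $j\rho(\Gamma)$ is Zariski dense in $\SL_3(A)$.
\end{lem}

\begin{proof}
The Zariski closure $\mathbf J$ surjects onto $\SL_3(k)$. It meets $\fsl_3(k)\otimes\fn$ in a $\Qp$-subspace invariant under $\Ad\,\SL_3(k)$, and hence under $\mathrm{ad}\,\fsl_3(k)$. The latter generates the ring $\End_k(\fsl_3(k))$. So the intersection is $\fsl_3(k)\otimes\mathfrak m$ for a $k$-subspace $\mathfrak m\subset\fn$.

If $\mathfrak m\ne\fn$, divide $A$ by a hyperplane of $\fn$ containing $\mathfrak m$. The image of $\mathbf J$ in $\SL_3(k[\epsilon]/\epsilon^2)$ is then a Levi subgroup. So it is conjugate to $\SL_3(k)$ by an element of the unipotent radical. This means that a nontrivial linear combination of the partial derivatives is a coboundary, contrary to independence.
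\end{proof}

\begin{lem}\label{lem:open}
Let $\mathbf H$ be $\PGL_2$ or $\SL_3$, and let $K<\mathbf H(k)$ be a compact open subgroup. Let $\GG<\mathbf H(A)$ be a Zariski dense subgroup whose image in $\mathbf H(k)$ is not discrete, and let $\GG_K<\GG$ be the preimage of $K$. Then some finitely generated subgroup of $\GG_K$ has open closure in $\mathbf H(A)$.
\end{lem}

\begin{proof}
Let $\fh$ be the Lie algebra of $\mathbf H(k)$. Choose a finitely generated subgroup $B<\GG_K$ whose closure has maximal dimension as a Lie group over $\Qp$, and let $\fc$ be the Lie algebra of this closure. By maximality, $\fc$ contains the Lie algebra of the closure of every finitely generated subgroup of $\GG_K$.

For $s\in\GG$, a subgroup of finite index in $sBs^{-1}$ lies in $\GG_K$. Hence $\Ad(s)\fc=\fc$, and by Zariski density $\fc$ is an ideal of $\fh\otimes A$.

Small open subgroups of $K$ are torsion-free, so the image of $\GG_K$ in $K$ contains an element of infinite order. Therefore $\fc$ projects to a nonzero ideal of $\fh$, which is all of $\fh$. Then $\fc\supset[\fc,\fh\otimes\fn]=\fh\otimes\fn$, so $\fc=\fh\otimes A$.
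\end{proof}

\subsection{Deforming a group with a full splitting}

\begin{prop}\label{prop:unstable}
Let $\Gamma<\SL_3(k)$ be a finitely generated, torsion-free, Zariski dense discrete subgroup with a full splitting. Let $\rho_t$, $t=(t_1,t_2)$, be an independent analytic family in which $\rho_0$ is the inclusion. Then there are $t$ arbitrarily close to $0$ such that $\rho_t$ is non-injective or has non-discrete image.
\end{prop}

\begin{proof}
Call an $\End(V)$-valued analytic germ \emph{approximable} if, for some $r$, it is a limit in $\End(V)\otimes\TT_r$ of germs $c_n\rho_t(\gamma_n)$ with $c_n\in k^\times$ and $\gamma_n\in\Gamma$. The same then holds for all larger $r$. Products of approximable germs are approximable.

Let $\w=\w(g)=(P,L)$ be a full splitting, and let $\lambda_3$ be the eigenvalue of $g$ on $P$. By Lemma \ref{lem:compact},
\begin{equation}\label{eq:Pit}
\Pi(t)=\lim_{n\to\infty}\big(\lambda_3\,\rho_t(g)^2\big)^{n!}
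\end{equation}
is an approximable idempotent with $\Pi(0)=\Pi_\w$. For small $t$ it has rank two. Let $P(t)$ and $L(t)$ be its kernel and image. The image $L_A$ of $j(\Pi)$ is a free $A$-module of rank two which reduces to $L$.

Let $\GG\subset\PGL(L_A)$ be the monoid of classes of the maps $j(z)|_{L_A}$, where $z$ is approximable, $z=\Pi z\Pi$, and $z(0)$ has rank two.

\begin{claim}
$\GG$ contains the preimage of $\PSL(L)$ in $\PGL(L_A)$.
\end{claim}

\begin{proof}
The image of $\GG$ in $\PGL(L)$ lies in $\PP(\w)$. Taking $z=\Pi\rho_t(\gamma)\Pi$, we see that this image is dense in the open subgroup $\PP(\w)$. The same germs show that $\GG$ is Zariski dense. Indeed, $j\rho(\Gamma)$ is Zariski dense by Lemma \ref{lem:jets}, and the image of the map $\SL_3(A)\to\End_A(L_A)$, $x\mapsto j(\Pi)x|_{L_A}$, contains $\GL(L_A)$.

Let $K<\PGL(L)$ be the stabilizer of a vertex $[M]$. Suppose that $s_1,\dots,s_m\in\GG$ have images in $K$. After scaling, they come from germs $z_i$ with $z_i(0)M=M$. Choose one $r$ for which all $z_i$ are approximable and Lemma \ref{lem:compact} applies. The closure of the semigroup generated by the $z_i$ in $\End(V)\otimes\TT_r$ is compact. It consists of approximable germs $z$ with $z=\Pi z\Pi$ and $z(0)M=M$. Its image in $\PGL(L_A)$ is a compact semigroup, hence a group. Thus
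\begin{equation}\label{eq:closed}
\overline{\langle s_1,\dots,s_m\rangle}\subset\GG .
\end{equation}

For any $s\in\GG$, density gives $s'\in\GG$ such that $ss'$ has image in $K$. By \eqref{eq:closed}, $s^{-1}=s'(ss')^{-1}\in\GG$. So $\GG$ is a group. It is open by Lemma \ref{lem:open} and \eqref{eq:closed}, and therefore it surjects onto $\PP(\w)$.

The kernel of this surjection is an open subgroup of $\fsl_2(k)\otimes\fn$ invariant under $\PSL_2(k)$. Every nilpotent $Z\in\fsl_2(k)$ has arbitrarily small conjugates, so the kernel contains all elements $Z\otimes t_i$. These generate $\fsl_2(k)\otimes\fn$ as a group.
\end{proof}

In particular, $\GG$ is transitive on the projective line of $L_A$. Choose $\gamma_0,\gamma_1\in\Gamma$ with $\gamma_0P\ne P$ and $\gamma_1L\ne L$. Then every $1$-jet of an analytic family of lines in $L(t)$ is the jet of $z(t)\rho_t(\gamma_0)P(t)$ for some approximable $z=\Pi z\Pi$ of rank two at $0$.

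Near the point $L\cap\gamma_1L$ of the projective plane, choose affine coordinates $u=(u_1,u_2)$, depending analytically on $t$, in which
\[
L(t)=\{u_2=0\},\qquad \rho_t(\gamma_1)L(t)=\{u_1=0\}.
\]
By the previous paragraph there are approximable germs $z_1,z_2$ with
\begin{align*}
u\big(z_1(t)\rho_t(\gamma_0)P(t)\big)&=(t_1+O(|t|^2),\,0),\\
u\big(\rho_t(\gamma_1)z_2(t)\rho_t(\gamma_0)P(t)\big)&=(0,\,t_2+O(|t|^2)).
\end{align*}
The difference $F(t)$ of these two expressions satisfies $F(0)=0$, and $dF(0)$ is invertible.

Now approximate $z_1$ and $z_2$ by multiples of group elements. The scalars do not affect $u$, and by (A1) the denominators in $u$ are units of $\TT_r$ for large $r$. We obtain $\alpha_n,\beta_n\in\Gamma$ such that
\[
F_n(t)=u\big(\rho_t(\alpha_n)P(t)\big)-u\big(\rho_t(\beta_n)P(t)\big)
\]
converges to $F$ in $\TT_r^2$. By (A3), $F_n$ has a zero $t^{(n)}\to0$ at which $dF_n$ is invertible.

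Fix a large $n$, and put $t^*=t^{(n)}$ and $\delta=\beta_n^{-1}\alpha_n$. Suppose that $\rho_{t^*}$ is injective with discrete image. Both $\rho_{t^*}(\delta)$ and $\rho_{t^*}(g)$ preserve $P(t^*)$. By \eqref{eq:Pit}, a power of $\rho_{t^*}(g)$ fixes a vertex of the tree of $\PGL(V/P(t^*))$. By Lemma \ref{lem:parabolic} and injectivity, $\delta$ commutes with a power of $g$ in $\Gamma$. Then \eqref{eq:Pit} shows that $\rho_t(\delta)$ commutes with $\Pi(t)$ for \emph{all} $t$ in the polydisc. So $F_n$ vanishes identically, which contradicts the invertibility of $dF_n(t^*)$.
\end{proof}

\subsection{Deforming a non-discrete group}

\begin{prop}\label{prop:relation}
Let $\rho_t$ be an independent analytic family with eight parameters, and suppose that $\rho_0(\Gamma)$ is Zariski dense and not discrete. Then there are $t$ arbitrarily close to $0$ such that $\rho_t$ is not injective.
\end{prop}

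\begin{proof}
By Lemmas \ref{lem:jets} and \ref{lem:open}, there is a finitely generated subgroup $B<\Gamma$ such that $\rho_0(B)\subset\SL_3(\OO)$ and $j\rho(B)$ has open closure in $\SL_3(A)$. Take a basis $Z_1,\dots,Z_8$ of $\fsl_3(k)$ consisting of sufficiently small vectors. Then there are $h_n\in B$ with
\[
j\rho(h_n)\to1+t_1Z_1+\dots+t_8Z_8 .
\]
By Lemma \ref{lem:compact}, after passing to a subsequence, the germs $\rho_t(h_n)$ converge in some $\End(V)\otimes\TT_r$.

Let $F_n(t)\in k^8$ list the entries of $\rho_t(h_n)-1$ other than the last diagonal one. The limit $F$ of the $F_n$ satisfies $F(0)=0$, and $dF(0)$ is invertible. By (A3), $F_n$ has a nondegenerate zero $t^{(n)}\to0$. The determinant is one, so $\rho_{t^{(n)}}(h_n)=1$. On the other hand $h_n\ne1$, because $F_n$ is not identically zero.
\end{proof}

\section{The instability theorem}\label{sec:main}

Let $\Gamma=\pi_1(S)$, where $S$ is closed and orientable of genus at least two, and let $\mathbf R=\Hom(\Gamma,\SL_3)$. We need two known facts about this variety.
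\begin{itemize}
\item[(R1)] $\mathbf R$ is absolutely irreducible in characteristic zero \cite{RBC}.
\item[(R2)] Suppose that $\rho\in\mathbf R(k)$ centralizes no nonzero element of $\fsl_3(k)$. Then $\rho$ is a smooth point of $\mathbf R$ with tangent space $Z^1(\Gamma,\fsl_3(k))$, and $\dim H^1(\Gamma,\fsl_3(k))=-8\chi(S)\ge16$ \cite[Section 1]{Gol}.
\end{itemize}
We call a representation as in (R2) \emph{regular}. Regularity is an open condition. Near a regular representation, $\mathbf R(k)$ is a $k$-analytic manifold, and there are independent analytic families through it with two and with eight parameters. By (R1), a polynomial function which vanishes on a nonempty open set of regular representations vanishes on all of $\mathbf R$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $U\subset\mathbf R(k)$ is a nonempty open set of injective representations.

\medskip\noindent\textbf{Step 1.} \emph{We may assume that $U$ consists of regular representations.}

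Let $\rho\in U$ centralize $0\ne Z\in\fsl_3(k)$. The group $\rho(\Gamma)$ is not solvable. So $Z$ is diagonalizable with eigenvalues $a,a,-2a$, since all other nonzero elements have solvable centralizers. Thus $\rho=\sigma\oplus\eta$, where $\eta$ is a character and $\sigma$ is irreducible of dimension two.

By Euler characteristic, $H^1(\Gamma,\sigma\otimes\eta^{-1})\ne0$. A small multiple of a cocycle representing a nonzero class defines a non-split extension of $\eta$ by $\sigma$ which lies in $U$. This extension is indecomposable, so by the previous paragraph it is regular. Shrink $U$ to a neighborhood of it.

\medskip\noindent\textbf{Step 2.} \emph{We may assume that all $\rho\in U$ have Zariski dense image.}

We use the following observation. If a $k$-analytic function $f$ on a manifold is nowhere locally constant, then the condition $k=\Qp(f)$ holds on an open dense set. Indeed, $f$ is a submersion on an open dense set, and the finitely many proper intermediate fields are closed and nowhere dense in $k$.

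Let $a_1$ be a standard generator of $\Gamma$. The function $\tr\,\Ad\rho(a_1)$ is non-constant on $\mathbf R$. So, shrinking $U$, we may assume that its values generate $k$. We may also assume that $\Ad\rho(\Gamma)$ spans $\End_k(\fsl_3(k))$ over $k$, since this is a nonempty Zariski open condition on $\mathbf R$.

Over $\bar k$, the restriction of scalars of $\SL_3$ is a product of copies of $\SL_3$, indexed by the $\Qp$-embeddings $k\to\bar k$. The projection of the Zariski closure of $\rho(\Gamma)$ to each factor has a nonzero Lie algebra which is invariant under $\Ad\rho(\Gamma)$. Hence each projection is onto. If the closure were proper, then by Goursat's lemma two of the projections to $\PGL_3$ would differ by an algebraic automorphism. Two embeddings of $k$ would then agree on $\tr\,\Ad\rho(a_1)$, which is impossible.

\medskip\noindent\textbf{Step 3.} \emph{Some $\rho\in U$ has image satisfying \eqref{eq:F}.}

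Fix $\gamma\in\Gamma-\{1\}$. The set of $\rho\in U$ for which $\rho(\gamma)$ is singular is open and closed, and $\tau(\rho(\gamma))$ is an analytic function on it. Suppose that this function equals a constant $c$ on a nonempty open set. Then the symmetric polynomial
\[
\prod_{i<j}\big((\lambda_i+\lambda_j)^2-c\lambda_i\lambda_j\big)
\]
in the eigenvalues of $\rho(\gamma)$ vanishes on $\mathbf R$. The trivial representation gives $c=4$. So $\gamma$ has a repeated eigenvalue in every three-dimensional unimodular representation in characteristic zero. This is false for a Fuchsian representation into $\SL_2(\mathbb R)<\SL_3(\mathbb R)$. The assertion now follows from the observation in Step 2 and Baire's theorem.

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}

By Proposition \ref{prop:relation}, every representation in $U$ has discrete image. Take $\rho$ as in Step 3. The group $\Gamma$ is torsion-free, is not free, and does not contain $\Z^2$. So $\rho(\Gamma)$ has a full splitting by Theorem \ref{thm:dichotomy}. By Proposition \ref{prop:unstable}, $U$ contains a representation which is non-injective or has non-discrete image. This contradiction shows that the non-injective representations are dense.

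A quasiisometric embedding of a torsion-free group is injective, so the last assertion of the theorem follows.
\end{proof}

\begin{rem}
The relations which we create come from the compactness of vertex stabilizers in $\PGL_2(k)$, together with the fact that these stabilizers are open. The second property fails over $\mathbb R$, and we claim nothing about the question of \cite{BPS,Pot} for $\SL_3(\mathbb R)$. Our Lie algebra arguments use characteristic zero, so Question \ref{ques:main} for $d=3$ is not settled here in positive characteristic.
\end{rem}

A representation $\rho$ of $\pi_1(S)$ is injective with discrete image exactly when $\rho(\gamma)\notin\SL_3(\OO)$ for all $\gamma\ne1$. These representations therefore form a closed set, which is nowhere dense by Theorem \ref{thm:main}. We do not know whether this set is empty.

\begin{ques}
Does $\SL_3(\Qp)$ have a discrete subgroup isomorphic to the fundamental group of a closed hyperbolic surface?
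\end{ques}

By Theorem \ref{thm:structure}, such a subgroup would act minimally on the flag manifold, as a lattice does.

\end{document}
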